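\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\def\proof{{\bf Proof.}\hskip2mm}
\def\remark{{\bf Remark.}\hskip2mm}
\def\qed{\quad$\Box$\par\medskip}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HP{{\mathbb H}P}
\def\spb{{\mathbf S}}
\def\Sp{{\mathbf{Sp}}}
\def\SO{{\mathbf{SO}}}
\def\SU{{\mathbf{SU}}}
\def\UU{{\mathbf U}}
\def\OO{{\mathbf O}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}
\def\Gr{{\rm Gr}}
\def\vol{{\rm vol}}
\begin{document}

\title{A lower bound for all eigenvalues of the Dirac operator on quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The whole Dirac spectrum of a compact spin quaternionic K\"ahler manifold $M$ of positive scalar curvature is compared with that of the quaternionic projective space of the same scalar curvature. Per unit volume, the counting function of $M$ is at most an absolute constant times that of the projective space. It follows that in all sufficiently large dimensions the $k$-th eigenvalue is smallest on the projective space, for every $k$, and only there. In dimension $8$ this is false. The proof starts from the recent classification of these manifolds and counts eigenspinors on Grassmannians, uniformly in the dimension and in the eigenvalue.
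\end{abstract}

\section{Introduction}

Friedrich's lower bound \cite{Fr} for the first eigenvalue of the Dirac operator $D$ is attained on the sphere, and it can be raised when the holonomy is reduced. For K\"ahler manifolds this is due to Kirchberg \cite{Ki}. For a compact spin quaternionic K\"ahler manifold $M^{4m}$, $m\ge2$, of scalar curvature $\kappa>0$, Hijazi and Milhorat \cite{HM} conjectured
\begin{equation}\label{first}
 \lambda^2\ \ge\ \frac{m+3}{m+2}\,\frac{\kappa}{4}\,.
\end{equation}
This inequality is the main theorem of Kramer \cite{Kr} and of Kramer, Semmelmann and Weingart \cite{KSW1}. In \cite{KSW2} the same three authors showed that equality occurs only on $\HP^m$.

The spectrum of $D$ is symmetric. Let $\lambda_1(M)\le\lambda_2(M)\le\dots$ be its positive part, repeated according to multiplicity, and let $\HP^m$ always be scaled to the scalar curvature of $M$. Then the results just quoted say that
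\begin{equation}\label{ksw}
 \lambda_1(M)>\lambda_1(\HP^m)\qquad\hbox{if } M\ne\HP^m .
\end{equation}

Recently the LeBrun--Salamon conjecture was proved in the preprints \cite{OAI} and \cite{HLW}: every such $M$ is a symmetric space. The first eigenvalues of these spaces had been listed by Milhorat \cite{Mi3}. By his list, $m+3$ can be replaced by $m+4$ in (\ref{first}) if $M\ne\HP^m$, and this is sharp. So the first eigenvalue is completely understood.

It remains to ask whether (\ref{ksw}) is the case $k=1$ of a comparison of all eigenvalues. For the Laplacian under a Ricci bound, a question of this kind was raised by Milman \cite{Mil}. For metrics of curvature at least $1$ on the $2$-sphere, all eigenvalues have been compared with the round ones by Lin, Wang and Xu \cite{LWX} for the Laplacian, and by Qiu, Shi and Wu \cite{QSW} for the Dirac operator. In the quaternionic case, the Dirac spectra of $\HP^m$, $\Gr_2(\C^{m+2})$ and $\mathbf G_2/\SO(4)$ have been described by highest weights \cite{Mi1}, \cite{Mi2}, \cite{Se}. A comparison requires, in addition, that the multiplicities be summed uniformly in $m$ and $\lambda$. They are exponentially large in $m$, whereas the margin in the comparison can be as small as a factor of order $\sqrt m$.

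Put $v(M)=\vol(M)/\vol(\HP^m)$. The following will be proved.

\begin{Theorem}\label{main}
Let $M^{4m}$ run through the homothety classes of compact connected spin quaternionic K\"ahler manifolds of positive scalar curvature, in all dimensions $4m\ge8$, other than the projective spaces.

{\rm(i)} There is an absolute constant $c>0$ such that
\begin{equation}\label{mainineq}
 \lambda_k(M)\ >\ \lambda_{\lceil ck/v(M)\rceil}(\HP^m)\qquad\hbox{for all $M$ and all $k\ge1$.}
\end{equation}

{\rm(ii)} With the exception of finitely many pairs $(M,k)$,
\begin{equation}\label{allk}
 \lambda_k(M)\ >\ \lambda_k(\HP^m)\,.
\end{equation}
In particular, there is an $m_0$ such that {\rm(\ref{allk})} holds for every $k$ whenever $m\ge m_0$.

{\rm(iii)} Exceptions exist: $\lambda_k(\mathbf G_2/\SO(4))<\lambda_k(\HP^2)$ for $36\le k\le41$.
\end{Theorem}

For $k=1$, inequality (\ref{mainineq}) contains (\ref{first}) and its equality case. The factor $1/v(M)$ is at least of order $\sqrt m$. By Weyl's law it is optimal for each $M$, up to the value of $c$. The analogue of (ii) for the Laplacian on functions fails in every dimension, see the end of Section \ref{final}. The constants $c$ and $m_0$ are not computed here, and the finite list of exceptions is not determined.

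\section{Quaternionic K\"ahler manifolds, the Casimir operator}

The metric is normalized by $\kappa=16m(m+2)$, so that $\lambda_1(\HP^m)^2=4m(m+3)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

By \cite{OAI} and \cite[Theorem 1.1]{HLW}, a compact connected quaternionic K\"ahler manifold with $m\ge2$ and $\kappa>0$ is one of the symmetric spaces of Wolf. Apart from $\HP^m$, it is spin exactly if $m$ is even \cite{Sa}. Hence $M$ is one of four exceptional spaces, or $m$ is even and $M$ is the Grassmannian $\Gr_2(\C^{m+2})$ of complex planes or the Grassmannian $\Gr_4(\R^{m+4})$ of oriented $4$-planes. In the chosen normalization, the classical volumes of $\HP^m$ and of these Grassmannians are
\[
 \frac{\pi^{2m}}{(2m+1)!}\,,\qquad \frac{(\pi/2)^{2m}}{m!\,(m+1)!}\,,\qquad \frac{4\,(\pi/2)^{2m}}{m!\,(m+2)!}\,.
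\]
Therefore
\begin{equation}\label{vol}
 v(\Gr_2(\C^{m+2}))\asymp m^{-1/2},\qquad v(\Gr_4(\R^{m+4}))\asymp m^{-3/2}.
\end{equation}

On a compact symmetric space $G/K$ with spinor module $\spb$, Parthasarathy's formula \cite{Pa} reads
\begin{equation}\label{part}
 D^2=\Omega+\frac\kappa8=\Omega+2m(m+2)\,.
\end{equation}
Here $\Omega$ is the Casimir operator of $G$. On the adjoint representation it equals twice the Einstein constant, that is $8(m+2)$. By Frobenius reciprocity, an irreducible representation $V$ of $G$ contributes $\dim V\cdot\dim\Hom_K(\spb,V)$ eigenvalues of $D^2$.

The two functions to be compared are
\[
 N_M(\lambda)=\#\{k:\lambda_k(M)\le\lambda\},\qquad N_m^<(\lambda)=\#\{k:\lambda_k(\HP^m)<\lambda\}.
\]
Each is half of the corresponding count for $D^2$. Both will be estimated in terms of
\begin{equation}\label{defJ}
 J=\max(0,\lfloor\lambda\rfloor-2m-3),\qquad b_j=\binom{4m+j-1}{j},\qquad F(J)=\sum_{j=0}^Jb_j=\binom{4m+J}{J}.
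\end{equation}

Two standard facts on binomial coefficients will be used. For integers $a$ with $|a|\le6$,
\begin{equation}\label{shift}
 \binom{4m+a+j-1}{j}\asymp\Big(1+\frac jm\Big)^ab_j\,.
\end{equation}
For $0\le q\le n$ and $u=\frac n2-q$,
\begin{equation}\label{binom}
 \binom nq\le C\,\frac{2^n}{\sqrt n}\,e^{-2u^2/(n+1)},\qquad\hbox{and}\qquad \binom nq\ge c\,\frac{2^n}{\sqrt n}\quad\hbox{if } |u|\le2\sqrt n\,.
\end{equation}
The next lemma is the usual martingale estimate for P\'olya's urn.

\begin{Lemma}\label{urn}
Let a monomial of degree $j\ge1$ in $2n$ variables be chosen uniformly at random. Let $\omega$ be its degree in the first $n$ variables minus its degree in the others. Then for $R\ge0$
\[
 {\rm Prob}(|\omega|\ge R)\le2\exp\Big(-\frac{R^2}{2j(1+j/2n)}\Big).
\]
\end{Lemma}
\proof
Start with one ball of each of $2n$ colours. Draw $j$ times, returning each drawn ball together with a copy. The product of the drawn colours is a uniformly distributed monomial. If $\omega_i$ is the value of $\omega$ after $i$ draws, then $\omega_i/(2n+i)$ is a martingale. Given the past, its $i$-th increment lies in an interval of length $2/(2n+i)$. Since
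\[
 \sum_{i=1}^j(2n+i)^{-2}\le\frac{j}{2n(2n+j)}\,,
\]
the claim follows from the Hoeffding--Azuma inequality \cite{Ho}. \qed

The lemma will be combined with the following observation.
\begin{equation}\label{half}
 \hbox{At least half of the weights $r,r-2,\dots,-r$ of $\Sym^r\C^2$ have modulus $\ge r/2$.}
\end{equation}

\section{Eigenspinors on the projective space}

Schur functors are denoted by $S_\alpha$. Let $H$ and $E$ be the standard representations of $\Sp(1)$ and $\Sp(m)$. The spinor module is $\spb=\bigoplus_{r=0}^m\spb_r$ with $\spb_r=\Sym^rH\otimes\Lambda_0^{m-r}E$, see \cite{KSW1}. On the representation $V_\beta$ of $\Sp(m+1)$ with highest weight $\beta$ one has
\begin{equation}\label{casSp}
 \Omega=2\sum_i\beta_i(\beta_i+2m+4-2i)\,.
\end{equation}

Lepowsky's branching rule \cite{Le}, \cite{WY} is as follows. Suppose that $\beta_i\ge\mu_i\ge\beta_{i+2}$ for all $i$. Let $x_1\ge y_1\ge x_2\ge\dots\ge y_{m+1}$ be the decreasing rearrangement of $\beta_1,\dots,\beta_{m+1},\mu_1,\dots,\mu_m,0$. Then $\Hom_{\Sp(m)}(V_\mu,V_\beta)\cong\bigotimes_i\Sym^{x_i-y_i}H$.

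\begin{Proposition}\label{lower}
If $m\ge16$ and $\lambda>\lambda_1(\HP^m)$, then $N_m^<(\lambda)\ge c\,4^m m^{-3/2}F(J)$.
\end{Proposition}
\proof
For $j\ge0$ and $0\le r\le\min(j,\sqrt m)$ with $r\equiv j \bmod 2$, put $\alpha=(\frac{j+r}2,\frac{j-r}2)$. Let $V_{j,r}$ be the representation with highest weight
\[
 (1+\alpha_1,\ 1+\alpha_2,\ 1^{m-r-2},\ 0^{r+1})\,.
\]
These representations are pairwise inequivalent. By the branching rule $V_{j,r}$ contains $\spb_r$. By (\ref{part}) and (\ref{casSp}), the corresponding eigenvalue of $D^2$ is
\[
 (2m+3+j)^2-(r+3)^2 .
\]
For $j=0$ this is $\lambda_1(\HP^m)^2<\lambda^2$. For $1\le j\le J$ it is less than $(2m+3+J)^2\le\lambda^2$. So it is enough to show
\begin{equation}\label{level}
 \sum_r\dim V_{j,r}\ \ge\ c\,4^mm^{-3/2}\,b_j\qquad\hbox{for all } j\ge0\,.
\end{equation}

After adding the half sum of the positive roots, the highest weight of $V_{j,r}$ has the entries $m+2+\alpha_1$, $m+1+\alpha_2$ and $\{1,\dots,m\}\setminus\{r+2\}$. With $n=2m+3$, Weyl's dimension formula gives
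\[
 \dim V_{j,r}=\frac{r+2}{m+2}\binom{2m+4}{m-r}\,\dim S_\alpha\C^n\;\frac{n+j}{n}\;\prod_{i=1}^2\frac{(m+3-i)^2-(r+2)^2}{(m+3-i+\alpha_i)^2-(r+2)^2}\,.
\]
Since $r+2\le\sqrt m+2\le m/2$, it follows from (\ref{binom}) that
\begin{equation}\label{dimV}
 \dim V_{j,r}\ \ge\ c\,4^mm^{-3/2}\,(1+j/m)^{-3}\,(r+1)\dim S_\alpha\C^n .
\end{equation}
This settles $j=0$. Let $j\ge1$.

By Cauchy's formula, $(r+1)\dim S_\alpha\C^n$ is the dimension of the $\Sym^r\C^2$-isotypic part of the $\SU(2)$-module $\Sym^j(\C^2\otimes\C^n)$. Let $p_r$ be its share of the total dimension, now for all $r\ge0$ with $r\equiv j \bmod 2$. Put $R=5\sqrt m\,(1+j/m)$. Then $R^2\ge25j(1+j/2n)$, so (\ref{half}) and Lemma \ref{urn} give
\[
 \sum_{r\ge R}p_r\le4e^{-25/8}<\tfrac12\,.
\]
With the log-concave sequence $f(a)=\binom{a+n-2}{n-2}$ one has
\[
 \dim S_\alpha\C^n=\frac{r+1}{n-1}\,f(\alpha_1+1)f(\alpha_2)\,.
\]
Hence $p_r/(r+1)^2$ does not increase with $r$. Summing over $r\equiv j\bmod2$, one obtains
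\[
 \sum_{r\le\sqrt m}p_r\ \ge\ \frac{\sum_{r\le\sqrt m}(r+1)^2}{\sum_{r\le R}(r+1)^2}\ \sum_{r\le R}p_r\ \ge\ c\,(1+j/m)^{-3}.
\]
Finally, $\dim\Sym^j(\C^2\otimes\C^n)\asymp(1+j/m)^6b_j$ by (\ref{shift}). Together with (\ref{dimV}) this proves (\ref{level}). \qed

\section{Splitting of the spinor bundle on the Grassmannians}\label{split}

In this section and the next, $m\ge16$ is even. The two Grassmannians are written as $G/(\Gamma\times L)$ and treated together, with the following notation.
\[
\begin{array}{c|ccccccc}
 &M&n&G&\Gamma&L&\gamma=\dim\Gamma&\nu\\ \hline
 ({\rm C})&\Gr_2(\C^{m+2})&m+2&\UU(n)&\UU(2)&\UU(m)&4&m\\
 ({\rm R})&\Gr_4(\R^{m+4})&m+4&\OO(n)&\SO(4)&\OO(m)&6&m-1
\end{array}
\]
In both cases $\Gamma\subset\SO(4)$ acts on $X=\R^4\otimes\C$ with the weights $(\pm1,0)$, $(0,\pm1)$. Let $U_w$ be the representation of $\Gamma$ with highest weight $w\in{\mathbb Z}^2$, and let $|w|$ be the Euclidean norm. The dimension of $U_w$ is $w_1-w_2+1$ in case (C) and $(w_1-w_2+1)(w_1+w_2+1)$ in case (R).

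In case (R), a {\em diagram} is a Young diagram, and its {\em leading columns} are its first two columns. In case (C), a diagram is a pair $\beta=(\beta^+,\beta^-)$ of Young diagrams, and its leading columns are the first columns of $\beta^+$ and $\beta^-$. The number of boxes is written $|\beta|$. The diagram which consists only of leading columns, of lengths $p$ and $p'$, is denoted by $\langle p,p'\rangle$. For a diagram or skew diagram $\theta$, let $X_\theta$ be the $\Gamma$-module
\[
 S_{\theta^+}\C^2\otimes(S_{\theta^-}\C^2)^*\quad\hbox{in case (C)},\qquad S_\theta\C^4\quad\hbox{in case (R)}.
\]

The irreducible representations $[\beta]_n$ of $G$ correspond to the diagrams whose leading columns have total length at most $n$. They consist of the trace-free tensors of symmetry $\beta$, which are mixed tensors in case (C), see \cite{We}, \cite{Ko}. The same holds for $L$, with $m$ in place of $n$.

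The spinor module is $\Lambda(\C^2\otimes\C^{m*})$, twisted by a character. By skew Howe duality \cite{Hw} it splits as
\begin{equation}\label{howe}
 \spb=\bigoplus_{p+p'\le m}U_{w'}\otimes[\langle p,p'\rangle]_m\,,\qquad
 w'=\begin{cases}(\frac m2-p,\ p'-\frac m2)&\hbox{in case (C)},\\[2pt] (\frac m2-p',\ \frac m2-p)&\hbox{in case (R)}.\end{cases}
\end{equation}
In case (R) the sum is restricted to $p\ge p'$. There (\ref{howe}) also extends the spinor module from $\SO(4)\times\SO(m)$ to $\Gamma\times L$, so that the spinor bundle is homogeneous under $G$.

The columns in (\ref{howe}) are too long for the stable branching rules to apply. The following upper bound is sufficient. It is proved in the way in which a harmonic polynomial is recovered from its Cauchy data.

\begin{Lemma}\label{branch}
The $\Gamma$-module $\Hom_L([\mu]_m,[\beta]_n)$ vanishes unless $\mu\subset\beta$. In that case it embeds into $X_{\beta/\mu}$.
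\end{Lemma}
\proof
Consider case (R). Let $T$ lie in the $[\mu]_m$-isotypic part of
\[
 [\beta]_n\ \subset\ S_\beta(\C^4\oplus\C^m)=\bigoplus_{\theta\subset\beta}X_{\beta/\theta}\otimes S_\theta\C^m .
\]
Let $T_i$ be its component with $i$ tensor factors from $\C^m$. Every $T_i$ is again $[\mu]_m$-isotypic. By Weyl's theory, $(\C^m)^{\otimes i}$ contains only types $[\theta]_m$ with $|\theta|\le i$, and those with $|\theta|=i$ make up exactly the trace-free tensors. Hence $T_i=0$ for $i<|\mu|$, and $T_{|\mu|}$ lies in $X_{\beta/\mu}\otimes[\mu]_m$, which is read as $0$ if $\mu\not\subset\beta$.

Since $T$ is trace-free, the $\C^m$-contraction of $T_i$ in any two slots is minus the $\C^4$-contraction of $T_{i-2}$ in the same slots. Suppose that $T_{|\mu|}=0$. By induction, each $T_i$ with $i>|\mu|$ is then trace-free in its $\C^m$-factors. So it contains no type with $|\mu|$ boxes, and it vanishes. Thus the equivariant map $T\mapsto T_{|\mu|}$ is injective.

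In case (C), one counts the factors from $\C^m$ and $\C^{m*}$ together and contracts a covariant with a contravariant slot. The argument is then the same. \qed

Now let $[\beta]_n$ contain a summand $U_{w'}\otimes[\mu]_m$ of (\ref{howe}), with $\mu=\langle p,p'\rangle$. Cut $\beta$ into its leading columns $\tau=\langle q,q'\rangle$ and the remaining diagram $\alpha$, and put
\[
 j=|\alpha|,\qquad e=q-p,\qquad e'=q'-p',\qquad u=\Big(\frac n2-q,\ \frac n2-q'\Big).
\]
Since $X_{\beta/\mu}\ne0$, a column of $\beta/\mu$ has at most $2$ boxes in case (C) and at most $4$ boxes in case (R). So $0\le e,e'\le4$, and $\alpha$ has at most four rows. In case (C), at most two of them belong to each of $\alpha^+$ and $\alpha^-$.

A skew Schur module is the image of the natural map from the product of the exterior powers belonging to its columns to the product of the symmetric powers belonging to its rows. If the diagram is cut along vertical lines, this map factors through the tensor product of the Schur modules of the pieces. Therefore $X_{\beta/\mu}$ is a quotient of $Y_{e,e'}\otimes X_\alpha$, where
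\[
 Y_{e,e'}=\Lambda^e\C^2\otimes\Lambda^{e'}\C^{2*}\quad\hbox{in case (C)},\qquad Y_{e,e'}=\Lambda^e\C^4\otimes\Lambda^{e'}\C^4\quad\hbox{in case (R)}.
\]
By Lemma \ref{branch}, the multiplicity of $U_{w'}\otimes[\mu]_m$ in $[\beta]_n$ is thus at most
\begin{equation}\label{mult}
 \sum_w\dim\Hom_\Gamma(U_w,X_\alpha)\cdot\dim\Hom_\Gamma(U_{w'},Y_{e,e'}\otimes U_w)\,.
\end{equation}
The second factor is at most $\dim Y_{e,e'}\le36$, and it vanishes unless $w'-w$ is a weight of $Y_{e,e'}$. In view of (\ref{howe}), every nonzero term of (\ref{mult}) satisfies
\begin{equation}\label{close}
 |w-w'|\le C,\qquad \big||u|-|w|\big|\le C,\qquad |w|\le Cm\,.
\end{equation}

\begin{Lemma}\label{eig}
If $w$ gives a nonzero term in {\rm(\ref{mult})}, then the eigenvalue of $D^2$ belonging to $[\beta]_n$ is at least
\[
 (2m+4+j)^2-2|w|^2-C(1+|w|)\,.
\]
\end{Lemma}
\proof
The box in row $i$ and column $l$ contributes $4(n+2l-2i)$ to $\Omega$ in case (C), and $4(n-1+2l-2i)$ in case (R). Note that in case (C) the centre of $G$ acts trivially on $\spb$, and hence on $[\beta]_n$. Let $Q$ be the sum of the squares of the row lengths of $\alpha$. Summing over the boxes and using (\ref{part}), one finds the eigenvalues
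\begin{align*}
 ({\rm C})\quad&(2m+4+j)^2+(4Q-j^2)-4|u|^2-4u_1-4u_2+4\sum_{i=1}^2(3-2i)(\alpha_i^++\alpha_i^-)\,,\\
 ({\rm R})\quad&(2m+6+j)^2+12+(4Q-j^2)-4|u|^2-8u_2+4\sum_{i=1}^4(5-2i)\alpha_i\,.
\end{align*}
The final sums are nonnegative, because row lengths decrease.

As $w$ is a weight of $X_\alpha$, one has $w=(k_1-k_3,\,k_2-k_4)$ for integers $k_i\ge0$ with $\sum k_i=j$ and $\sum k_i^2\le Q$. Hence
\[
 4Q\ \ge\ 2(k_1+k_3)^2+2(k_2+k_4)^2+2|w|^2\ \ge\ j^2+2|w|^2 .
\]
The claim now follows from (\ref{close}). \qed

In case (C), $S_\alpha\C^\nu$ will stand for $S_{\alpha^+}\C^\nu\otimes S_{\alpha^-}\C^\nu$.

\begin{Lemma}\label{dim}
Put $a=4$ in case {\rm(C)} and $a=10$ in case {\rm(R)}. If $w$ gives a nonzero term in {\rm(\ref{mult})}, then
\[
 \dim[\beta]_n\ \le\ C\,4^mm^{-\gamma/2}\,e^{-2|w|^2/m}\,\dim U_w\cdot(1+j/m)^a\dim S_\alpha\C^\nu .
\]
\end{Lemma}
\proof
The highest weight of $[\beta]_n$ is the sum of those of $[\tau]_n$ and $[\alpha]_n$, so $\dim[\beta]_n\le\dim[\tau]_n\dim[\alpha]_n$. In case (R) with $q>n/2$, one first tensors $[\beta]_n$ and $[\tau]_n$ with the determinant, which replaces $q$ by $n-q$. In case (R) with $q=n/2$, both split under $\SO(n)$ into two parts of equal dimension, and the inequality is applied to these.

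By Weyl's formula, $\dim[\tau]_n$ equals
\begin{align*}
 ({\rm C})\quad&\frac{n+1-q-q'}{n+1}\binom{n+1}{q}\binom{n+1}{q'}\,,\\
 ({\rm R})\quad&\frac{(q-q'+1)(n+1-q-q')}{(n+1)(n+2)}\binom{n+2}{q+1}\binom{n+2}{q'}\,.
\end{align*}
By (\ref{howe}) and (\ref{close}), the linear factors in the numerators differ from the factors of $\dim U_w$ by bounded amounts. By (\ref{binom}) and (\ref{close}), the product of the two binomial coefficients is at most $C\,4^mm^{-1}e^{-2|w|^2/m}$. Here the errors in the exponent are bounded because $|w|\le Cm$. Thus
\[
 \dim[\tau]_n\le C\,4^mm^{-\gamma/2}e^{-2|w|^2/m}\dim U_w\,.
\]
Again by Weyl's formula, the quotient $\dim[\alpha]_n/\dim S_\alpha\C^\nu$ equals
\[
 ({\rm C})\quad\prod_{i,l=1}^2\frac{\alpha_i^++\alpha_l^-+n+1-i-l}{n+1-i-l}\,,\qquad
 ({\rm R})\quad\prod_{1\le i\le l\le4}\frac{\alpha_i+\alpha_l+n-i-l}{n-i-l}\,.
\]
There are $a$ factors, and each is at most $C(1+j/m)$. \qed

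Let $\pi_j(w)$ be the dimension of the $U_w$-isotypic part of $\Sym^j(X\otimes\C^\nu)$, divided by the dimension of the whole space. So $\sum_w\pi_j(w)=1$.

\begin{Proposition}\label{reduce}
Let $A$ be the set of pairs $(j,w)$ for which the bound of Lemma {\rm\ref{eig}} is at most $\lambda^2$. Then
\[
 N_M(\lambda)\ \le\ C\,4^mm^{-\gamma/2}\sum_{(j,w)\in A}(1+j/m)^\gamma\,b_j\,\pi_j(w)\,e^{-2|w|^2/m}.
\]
\end{Proposition}
\proof
By Frobenius reciprocity, $2N_M(\lambda)$ is at most the sum of $\dim[\beta]_n$ times (\ref{mult}). The sum is taken over all $[\beta]_n$ with eigenvalue at most $\lambda^2$ and all summands of (\ref{howe}) contained in them. The data $(\alpha,w',e,e')$ determine $\mu$ and $\beta$. For given $\alpha$ and $w$, only a bounded number of triples $(w',e,e')$ give a nonzero term, and by Lemma \ref{eig} there are none unless $(|\alpha|,w)\in A$.

Now insert Lemma \ref{dim} and sum over $\alpha$. Cauchy's formula
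\[
 \Sym^j(X\otimes\C^\nu)=\bigoplus_{|\alpha|=j}X_\alpha\otimes S_\alpha\C^\nu
\]
gives
\[
 \sum_{|\alpha|=j}\dim\Hom_\Gamma(U_w,X_\alpha)\,\dim U_w\,\dim S_\alpha\C^\nu=\pi_j(w)\binom{4\nu+j-1}{j}.
\]
In both cases $a+4\nu-4m=\gamma$, so the claim follows from (\ref{shift}). \qed

\section{Upper bound of the counting function}

Two estimates of the distribution $\pi_j$ are needed. The first controls large weights when $j$ is small. The second shows that small weights are rare when $j$ is large.

\begin{Lemma}\label{tail}
For $j\ge1$ and $R\ge0$,
\[
 \sum_{|w|\ge R}\pi_j(w)\le8\exp\Big(-\frac{R^2}{8j(1+j/4\nu)}\Big).
\]
\end{Lemma}
\proof
One of the numbers $|w_1\pm w_2|$ is at least $|w|$. For $\SO(4)$, these are the highest weights of $U_w$ under the two factors $\SU(2)$. For $\UU(2)$, the number $w_1-w_2$ is the highest weight under $\SU(2)$, and all weights $\omega$ of $U_w$ satisfy $\omega_1+\omega_2=w_1+w_2$. By (\ref{half}), in both cases at least half of the weights of $U_w$ satisfy $\max|\omega_1\pm\omega_2|\ge|w|/2$.

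Each of the two functionals $\omega_1\pm\omega_2$ is $+1$ on one half of a weight basis of $X\otimes\C^\nu$ and $-1$ on the other half. Lemma \ref{urn}, applied to both with $4\nu$ variables and with $R/2$ in place of $R$, gives the claim. \qed

\begin{Lemma}\label{spread}
For all $j\ge0$,
\[
 \sum_w\pi_j(w)\,e^{-|w|^2/10m}\le C\,(1+j/m)^{-\gamma}.
\]
\end{Lemma}
\proof
For $j\le m$ this is trivial, so let $j>m$. Let $\chi_j$ be the character of $\Sym^j(X\otimes\C^\nu)$. Put
\[
 x=\frac{j}{4\nu+j}\,,\qquad s=\frac{x}{(1-x)^2}=\frac{j(4\nu+j)}{16\nu^2}\,.
\]
One has $\sum_j\chi_j(g)t^j=\det_X(1-tg)^{-\nu}$, and $|1-xz|^2=(1-x)^2(1+s|1-z|^2)$ for $|z|=1$. Cauchy's integral formula on the circle $|t|=x$ therefore gives
\[
 \int_\Gamma|\chi_j|\ \le\ x^{-j}(1-x)^{-4\nu}\int_{S^1\times\Gamma}(1+s\delta^2)^{-\nu/2}.
\]
Here the Haar measures are normalized, and $\delta(z,g)$ is the Hilbert--Schmidt norm of $1-zg$ on $X$.

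The homomorphism $S^1\times\Gamma\to\UU(4)$, $(z,g)\mapsto zg$, has finite kernel. So the set $\{\delta\le t\}$ has measure at most $Ct^{\gamma+1}$. Since $\nu\ge10$, the last integral is at most
\[
 C\int_0^\infty(1+st^2)^{-\nu/2}\,t^\gamma\,dt\ \le\ C\int_0^\infty\Big(1+\frac{\nu st^2}{10}\Big)^{-5}t^\gamma\,dt\ \le\ C(\nu s)^{-(\gamma+1)/2}.
\]
By Stirling's formula, $\chi_j(1)\,x^j(1-x)^{4\nu}\asymp(\nu s)^{-1/2}$. The multiplicity of $U_w$ is at most $\dim U_w\int_\Gamma|\chi_j|$, and $\nu s\ge j^2/16m$. Hence
\[
 \pi_j(w)\le C(\dim U_w)^2(\nu s)^{-\gamma/2}\le C\,(1+|w|)^{\gamma-2}\,(\sqrt m/j)^\gamma .
\]
It remains to use $\sum_{w\in{\mathbb Z}^2}(1+|w|)^{\gamma-2}e^{-|w|^2/10m}\le Cm^{\gamma/2}$. \qed

\begin{Proposition}\label{upper}
There is an absolute constant $m_1\ge16$ such that, for both Grassmannians, all even $m\ge m_1$ and all $\lambda>0$,
\[
 N_M(\lambda)\le C\,4^mm^{-\gamma/2}F(J)\,.
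\]
\end{Proposition}
\proof
Let $T_j$ be the part of the sum in Proposition \ref{reduce} with a fixed $j$. It has to be shown that $\sum_jT_j\le CF(J)$. By Lemma \ref{spread} one has $T_j\le Cb_j$. So the terms with $j\le J$ contribute at most $CF(J)$.

Let $j=J+h$ with $h\ge1$, and put $z=m/j$. By (\ref{defJ}), $\lambda<2m+4+J$. Hence every $(j,w)\in A$ satisfies $2|w|^2+C(1+|w|)\ge4mh$. If $m_1$ is large enough, this implies
\begin{equation}\label{big}
 |w|^2\ge1.9\,mh\,,\qquad\hbox{and thus}\qquad e^{-2|w|^2/m}\le e^{-3.6h}\,e^{-|w|^2/10m}.
\end{equation}
Moreover, $j(j-1)\cdots(j-h+1)\ge(j!)^{h/j}\ge(j/e)^h$. Therefore
\begin{equation}\label{growth}
 b_j\le F(j)=F(J)\prod_{i=J+1}^j\frac{4m+i}{i}\le F(J)\,e^h(1+4z)^h .
\end{equation}

If $z\le2$, then (\ref{big}), (\ref{growth}) and Lemma \ref{spread} give
\begin{equation}\label{geom}
 T_j\le C\,F(J)\,(9e^{-2.6})^h .
\end{equation}

If $z>2$, then $(1+j/m)^\gamma\le C$ and $j/4\nu\le1/7$. By Lemma \ref{tail} with $R^2=1.9\,mh$, the weights which occur have total $\pi_j$-mass at most $8e^{-zh/5}$. So
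\[
 T_j\le C\,F(J)\big((1+4z)\,e^{-z/5}\,e^{-2.6}\big)^h .
\]
The maximum of $(1+4z)e^{-z/5}$ is $20e^{-0.95}<9$, so (\ref{geom}) holds in this case too.

Since $9e^{-2.6}<0.7$, the sum of (\ref{geom}) over $h\ge1$ is at most $CF(J)$. \qed

\section{The higher eigenvalues of $D$ on $M$}\label{final}

{\bf Proof of Theorem \ref{main} (i).}\hskip2mm
It will be shown that
\begin{equation}\label{count}
 N_M(\lambda)\ \le\ C\,v(M)\,N_m^<(\lambda)\qquad\hbox{for all } \lambda>0\,.
\end{equation}
Only $\lambda\ge\lambda_1(M)$ has to be considered, and then $\lambda>\lambda_1(\HP^m)$ by (\ref{ksw}).

For a Grassmannian with $m\ge m_1$, Propositions \ref{lower} and \ref{upper} give
\[
 N_M(\lambda)\le C\,m^{(3-\gamma)/2}N_m^<(\lambda)\,.
\]
By (\ref{vol}) this is (\ref{count}).

By the classification, only finitely many $M$ remain. For each of them, the quotient $N_M/N_m^<$ is locally bounded on $[\lambda_1(M),\infty)$, because $N_m^<\ge1$ there. By Weyl's law it tends to $v(M)$. So (\ref{count}) holds for these spaces too, after enlarging $C$.

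Now put $\lambda=\lambda_k(M)$ and $c=1/C$. Then the integer $N_m^<(\lambda)$ is at least $ck/v(M)$, which is (\ref{mainineq}). \qed

{\bf Proof of (ii).}\hskip2mm
By (\ref{vol}), all but finitely many $M$ satisfy $v(M)\le c$. For these, (i) gives (\ref{allk}) for every $k$. For each of the others, Weyl's law gives
\[
 \lambda_k(M)/\lambda_k(\HP^m)\to v(M)^{-1/4m}\qquad(k\to\infty)\,,
\]
so it suffices to know that $v(M)<1$.

The twistor space $Z$ of $M$ is a K\"ahler--Einstein Fano manifold \cite{Sa}. It is a Riemannian submersion over $M$, and its Einstein constant and the area of its fibres depend only on $m$ and $\kappa$. Hence $v(M)$ is the quotient of the anticanonical degrees of $Z$ and $\C P^{2m+1}$. By Fujita's theorem \cite{Fu}, the projective space is the unique K\"ahler--Einstein Fano manifold of maximal anticanonical degree in its dimension. It is the twistor space of $\HP^m$ only, so $v(M)<1$. \qed

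{\bf Proof of (iii).}\hskip2mm
For $m=2$, one of the half-spinor bundles is $\spb_1=H\otimes E$, the complexified tangent bundle. Hence the numbers $\lambda_k^2$ are the eigenvalues of $\Omega+16$ on vector fields.

A representation of $\Sp(3)$ which contains $H\otimes E$ has a positive even number of boxes. Those with two boxes are $\Lambda^2_0\C^6$ and $\Sym^2\C^6$. They have the dimensions $14$ and $21$, and each contains $H\otimes E$ once. By (\ref{casSp}), all representations with at least four boxes have $\Omega\ge48$. Therefore $\lambda_{36}(\HP^2)^2\ge64$.

On $\mathbf G_2/\SO(4)$, the Killing fields form a space of dimension $14$ with $\Omega=32$. The representation $\Sym^2_0\C^7$ of $\mathbf G_2$ has dimension $27$ and $\Omega=\frac76\cdot32$. It has an $\SO(4)$-fixed vector, because $\R^7=\R^3\oplus\R^4$ under $\SO(4)$. So it occurs in the functions and, by taking gradients, in the vector fields. Hence
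\[
 \lambda_{41}(\mathbf G_2/\SO(4))^2\le\frac{112}3+16=\frac{160}3<64\,,
\]
which proves the claim. \qed

\remark
For the Laplacian on functions the comparison fails for every $m\ge2$. Below $16m+24$, the only positive eigenvalue on $\HP^m$ is $8(m+1)$, with multiplicity $m(2m+3)$. On $\Gr_2(\C^{m+2})$, the spherical representation $[\langle2,2\rangle]_{m+2}$ gives the eigenvalue $16m+16$, with the larger multiplicity $\frac14(m-1)(m+2)^2(m+3)$.

\section{What comes next?}

The constants above were not optimized, and it is left open whether $\mathbf G_2/\SO(4)$ is the only manifold with $\lambda_k(M)<\lambda_k(\HP^m)$ for some $k$. By Theorem \ref{main} this question concerns only finitely many spaces.

A second problem is to prove a comparison without the classification, so that it applies to quaternionic K\"ahler orbifolds. There the volume factor in (\ref{count}) has to be given up, since cyclic quotients of $\HP^m$ of arbitrarily small volume keep the eigenspinors which are invariant under a fixed circle. One may still ask whether $N_M\le C\,N_{\HP^m}$ holds with an absolute constant.

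\end{document}
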